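\documentclass[10pt, a4paper, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\one}{\bm{1}}
\newcommand{\fcone}{\mathrm{fcone}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}

\begin{document}

\begin{abstract}
A rational polytope $P\subset\R^d$ is concrete if its solid angle sum equals $\vol(P)t^d$ for all positive integers $t$. Machado and Robins asked for necessary and sufficient conditions, and suggested that a more general type of tiling might be involved. We introduce local tilings, and characterize them in every dimension by explicit invariants of Dehn type. An integer polytope of dimension at most four is concrete exactly when it tiles locally. The same holds in all dimensions provided that every linear relation among solid angles of rational cones comes from a dissection, and we show that this hypothesis cannot be avoided if nonconvex polytopes are allowed.

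Unconditionally, for almost every lattice in every dimension, a lattice polytope is concrete if and only if it multi-tiles together with its negative. We also prove a conjecture of Garber and Pak: for every $d\ge3$, some concrete integer polytope is scissors congruent to a cube but does not multi-tile $\R^d$ by congruent copies. The proof uses a new $p$-adic obstruction to tiling.
\end{abstract}

\keywords{Lattice points, solid angle, concrete polytopes, multi-tiling, Dehn invariant, scissors congruence}
\subjclass[2020]{Primary: 52C07; Secondary: 52B20, 52B45, 52C22}

\title{Concrete polytopes, local tilings and multi-tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a $d$-dimensional polytope $P\subset\R^d$, let $\omega_P(x)$ be the fraction of a small ball centered at $x$ that lies in $P$. Counting integer points with these weights gives the \textbf{solid angle sum}
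\[
A_P(t):=\sum_{x\in\Z^d}\omega_{tP}(x).
\]
When $P$ is rational, Macdonald~\cite{macdonald} showed that this is a quasi-polynomial in the positive integer $t$, with leading term $\vol(P)t^d$. The polytope is \textbf{concrete} if
\[
A_P(t)=\vol(P)t^d\qquad\text{for all positive integers }t.
\]
Pick's theorem says that every integer polygon is concrete. To describe the concrete polytopes is therefore to say how far Pick's theorem extends.

The known sufficient conditions come from tilings. A family of polytopes \textbf{multi-tiles} $\R^d$ if it covers almost every point the same positive number of times. A polytope whose integer translates multi-tile is concrete (see Gravin, Robins and Shiryaev~\cite{grs}). Machado and Robins~\cite{mr} proved that it is enough for the integer translates of the polytopes $\gamma P$ to multi-tile together, where $\gamma$ runs over the hyperoctahedral group $\mathsf B_d$. Brandolini, Colzani, Robins and Travaglini~\cite{bcrt} conjectured that concreteness always has an explanation of this kind. Garber and Pak~\cite{gp} disproved this with a concrete polytope in $\R^3$ whose Dehn invariant is not zero.

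Two problems remained. Machado and Robins asked for necessary and sufficient conditions for concreteness, possibly in terms of a more general type of tiling. Garber and Pak conjectured that, in every dimension $d\ge3$, multi-tiling by congruent copies can fail even for concrete polytopes that are scissors congruent to a cube.

We prove the conjecture of Garber and Pak, and we give two answers to the question of Machado and Robins. The first is that the multi-tiling conjecture, although false for $\Z^d$, is true for almost every lattice in every dimension. The second concerns $\Z^d$ itself. Here the appropriate tilings are local: one cuts up the cones of $tP$ at its integer points, and rotates the pieces to fill whole copies of $\R^d$. We determine in every dimension when this can be done. For integer polytopes with $d\le4$ it is equivalent to concreteness. For $d\ge5$ we prove the equivalence only under a hypothesis on linear relations among solid angles, but we also show that the equivalence, for nonconvex polytopes, implies the hypothesis.

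We use several ideas from elsewhere. Invariants made of iterated dihedral angles go back to Hadwiger~\cite{hadwiger}. The study of spherical dissections through flags and the homology of orthogonal groups was developed by Dupont and Sah (see~\cite{dupont}), and continued by Goncharov~\cite{goncharov} and by Campbell and Zakharevich~\cite{cz}. The arithmetic input we add to it is a theorem of Borel and Yang~\cite{by}. Lev and Liu~\cite{ll} related lattice multi-tilings to Hadwiger's translation invariants. Our obstruction to tiling combines the counting argument of Debrunner~\cite{debrunner} and Lagarias and Moews~\cite{lm} with a $p$-adic valuation on $\R$, as in Monsky's theorem~\cite{monsky}. It is in the spirit of the use of non-amenability by Block and Weinberger~\cite{blw}.

\bigskip
Section~\ref{sec:main} states the results, and Section~\ref{sec:pre} collects the invariants that we need. In Section~\ref{sec:cones} we classify rational cones up to dissection and deduce the criterion for local tiling. Section~\ref{sec:converse} shows that the hypothesis on solid angles is necessary. Section~\ref{sec:generic} treats generic lattices, Section~\ref{sec:gp} proves the conjecture of Garber and Pak, and Section~\ref{sec:remarks} has further remarks.

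\section{Main results}\label{sec:main}

\subsection{Local tilings and lattice Dehn invariants}

Throughout, $t$ is a positive integer. Polytopes are convex and, except for faces, full-dimensional. An \textbf{integer polyhedral set} is a finite union of integer polytopes with disjoint interiors. Cones are convex and polyhedral, have their apex at the origin, and may contain lines. Functions that agree almost everywhere are identified.

A \textbf{cone function} is a linear combination, with rational coefficients, of indicator functions of cones. It is \textbf{rational} if the cones can be chosen rational. Its solid angle is
\[
\omega(f):=\int_{\R^d}f(y)e^{-\pi\|y\|^2}\,dy.
\]
We write $f\sim f'$ if $f-f'$ is a rational combination of functions $\one_{gC}-\one_C$, with $C$ a cone and $g\in O(d)$. In other words, after taking a common multiple and adding the same auxiliary cones to both sides, one collection of cones can be cut and rotated to form the other.

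For $x\in P$ let $\fcone(P,x):=\{\lambda(y-x):y\in P,\ \lambda\ge0\}$. For a face $F$, let $\fcone(P,F)$ and $\omega_P(F)$ be the cone and the solid angle at a relative interior point of $F$, and let $\lin(F)$ be the linear space parallel to $F$. Define
\[
f_{P,t}:=\sum_{x\in tP\cap\Z^d}\one_{\fcone(tP,x)},\qquad\text{so that}\qquad A_P(t)=\omega(f_{P,t}).
\]
For generic $y$, the value $f_{P,t}(y)$ counts the $x\in\Z^d$ with $x+\epsilon y\in tP$ for small $\epsilon>0$. Hence $f_{P,t}$ depends linearly on $\one_P$, and it is defined for polyhedral sets and for linear combinations of polytopes. We say that $P$ \textbf{tiles locally} if
\[
f_{P,t}\sim\vol(P)t^d\qquad\text{for all }t,
\]
where the right side is a constant function on $\R^d$.

A polytope that tiles locally is concrete. The hyperoctahedral condition of~\cite{mr} implies local tiling, since it makes $\sum_{\gamma}f_{\gamma P,t}$ constant, while $f_{\gamma P,t}\sim f_{P,t}$.

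For $1\le j\le d/2$, the $j$-th \textbf{lattice Dehn invariant} of $P$ is
\begin{equation}\label{eq:lattice-dehn}
D_j(P;t):=\sum\omega_{G_0}(G_1)\otimes\dots\otimes\omega_{G_{j-1}}(G_j)\otimes A_{G_j}(t)\ \in\ (\R/\Q)^{\otimes j}\otimes\R .
\end{equation}
The sum runs over chains of faces $P=G_0\supset G_1\supset\dots\supset G_j$ with $\dim G_i=d-2i$, and tensor products are over $\Q$. Solid angles of a face are measured within its affine hull. In particular, $\omega_{G_{i-1}}(G_i)$ is a dihedral angle divided by $2\pi$.

\subsection{Statements}

\begin{theorem}\label{thm:criterion}
Let $P\subset\R^d$ be a rational polytope.
\begin{enumerate}
\item[(a)] If, for some $t$, $D_j(P;t)=0$ for all $j\ge1$, then $A_P(t)$ is rational and $f_{P,t}\sim A_P(t)$.
\item[(b)] $P$ tiles locally if and only if $P$ is concrete and $D_j(P;t)=0$ for all $j\ge1$ and all $t$.
\end{enumerate}
\end{theorem}

To compare local tiling with concreteness, consider the following hypothesis.

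\medskip
\noindent\textbf{(H)} \emph{In every dimension, a rational cone function with $\omega(f)=0$ satisfies $f\sim0$.}
\medskip

Solid angles of rational cones are, up to powers of $\pi$, periods of mixed Tate motives~\cite{goncharov}, and (H) is a statement of the kind predicted by Grothendieck's period conjecture. We do not prove it. It contains a case of the four exponentials conjecture (Remark~\ref{rem:four}).

\begin{theorem}\label{thm:necessity}
\begin{enumerate}
\item[(a)] An integer polytope with $d\le4$, or a rational polytope with $d\le3$, is concrete if and only if it tiles locally.
\item[(b)] If \textup{(H)} holds, then in every dimension a rational polytope is concrete if and only if it tiles locally.
\item[(c)] Conversely, if every concrete integer polyhedral set, in every dimension, tiles locally, then \textup{(H)} holds.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are short consequences of Theorem~\ref{thm:criterion} and the definitions. Part (c) says that what remains of the problem is a question in transcendence theory.

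For generic lattices this difficulty disappears. Changing the lattice is the same as keeping $\Z^d$ and changing the inner product. For a positive definite matrix $Q$, we call $P$ \textbf{$Q$-concrete} if it is concrete when solid angles are measured with the form $y^{\sf T}Qy$. The volume is still normalized by $\Z^d$.

\begin{theorem}\label{thm:generic}
For a rational polytope $P\subset\R^d$ the following are equivalent.
\begin{enumerate}
\item[(a)] $f_{P,t}+f_{-P,t}=2\vol(P)t^d$ for all $t$.
\item[(b)] $P$ is $Q$-concrete for a set of $Q$ of positive measure.
\item[(c)] $gP$ is concrete for every $g\in GL_d(\Z)$.
\end{enumerate}
If $P$ is an integer polytope, they are also equivalent to:
\begin{enumerate}
\item[(d)] the integer translates of $P$ and $-P$ together multi-tile $\R^d$.
\end{enumerate}
Consequently, for almost every $Q$, the $Q$-concrete integer polytopes are exactly those that satisfy \textup{(d)}.
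\end{theorem}

The symmetry group of almost every lattice is $\{\pm I\}$. So for these lattices the analog of the hyperoctahedral condition is both necessary and sufficient.

Our last result is the conjecture of Garber and Pak~\cite[Section~5.4]{gp}. It also shows that local tilings cannot be replaced by global ones, even when the classical obstruction vanishes.

\begin{theorem}\label{thm:gp}
For every $d\ge3$ there is a convex integer polytope in $\R^d$ that is concrete, tiles locally and is scissors congruent to a cube, but such that no family of congruent copies of it multi-tiles $\R^d$.
\end{theorem}

\subsection{Comments about algorithmic aspects}

Local tiling is decidable in every dimension. If $m$ is the denominator of $P$, then $A_P(t)$ and $D_j(P;t)$ are quasi-polynomials of degree at most $d$ and period dividing $m$. By Theorem~\ref{thm:criterion}, it suffices to test the values $t\le(d+1)m$.

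For each such $t$ we run two searches. If $f_{P,t}\sim\vol(P)t^d$, then Theorem~\ref{thm:cones} gives a dissection with algebraic data, and enumeration finds it. Otherwise, one of $A_P(t)-\vol(P)t^d$ and the $D_j(P;t)$ is nonzero. The dihedral angles in~\eqref{eq:lattice-dehn} have rational squared cosines, so they can be expanded in the explicit basis of Conway, Radin and Sadun~\cite{crs}. It then remains to see that one of finitely many rational combinations of solid angles is nonzero, and numerical integration eventually confirms this.

\section{Preliminaries}\label{sec:pre}

\subsection{Jumps and Hadwiger invariants}

If $G$ is a facet of a polyhedron $F$, let $N_F(G)\in\lin(F)$ be its outer unit normal. Let $N=(n_1,\dots,n_k)$ be orthonormal, with $k\ge1$. An \textbf{$N$-chain} of $P$ is a sequence $P=F_0\supset\dots\supset F_k$, each term a facet of the previous one, with $N_{F_{i-1}}(F_i)=\epsilon_in_i$ and $\epsilon_i=\pm1$. Its sign is $\epsilon_1\cdots\epsilon_k$. The \textbf{Hadwiger invariant} is
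\[
H_N(P):=\sum_{N\text{-chains}}\epsilon_1\cdots\epsilon_k\,\vol(F_k).
\]

The \textbf{jump} of a function $f$ across a hyperplane with unit normal $n$ is the function $y\mapsto\lim_{\epsilon\to0^+}\big(f(y-\epsilon n)-f(y+\epsilon n)\big)$ on that hyperplane. Taking the jumps of $\one_P$ successively in the directions $n_1,\dots,n_k$ produces the signed indicator functions of the last faces of the $N$-chains. Therefore $H_N(P)$ depends linearly on $\one_P$.

The integer translates of $P$ and $-P$ multi-tile if and only if $\hat\one_P+\hat\one_{-P}$ vanishes on $\Z^d\setminus\{0\}$, as one sees from the Fourier series of the covering function. The next lemma is a special case of the theorem of Lev and Liu~\cite{ll}.

\begin{lemma}\label{lem:hadwiger}
Let $P$ be an integer polytope. If $H_N(P)+H_N(-P)=0$ for all $N$, then the integer translates of $P$ and $-P$ multi-tile $\R^d$.
\end{lemma}

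\begin{proof}
For $\xi\ne0$, the iterated Stokes formula of Diaz, Le and Robins~\cite[Theorem~1]{dlr} reads
\[
\hat\one_P(\xi)=\sum\vol(F_k)\,e^{-2\pi i\ip{\xi}{x_{F_k}}}\prod_{j=1}^k\frac{-\ip{\xi}{N_{F_{j-1}}(F_j)}}{2\pi i\,\|\mathrm{Proj}_{\lin(F_{j-1})}\xi\|^2}.
\]
The sum is over chains of facets $P=F_0\supset\dots\supset F_k$ with $\xi$ orthogonal to $\lin(F_k)$ but not to $\lin(F_{k-1})$, and $x_{F_k}$ is any point of $F_k$. For $\xi\in\Z^d$ the exponentials equal $1$. The product depends only on $\xi$ and the normals, and it is odd in each normal. So $\hat\one_P(\xi)$ is a linear combination of the $H_N(P)$, with coefficients that do not depend on $P$.
\end{proof}

\subsection{Dehn invariants of cones}

For a full-dimensional cone $C$, put $D_0(C):=\omega(\one_C)$, which is $1$ in dimension zero. Define recursively
\[
D_j(C):=\sum_{\mathrm{codim}\,G=2}\omega_C(G)\otimes D_{j-1}(G)\ \in\ (\R/\Q)^{\otimes j}\otimes\R,
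\]
where each face $G$ is regarded as a cone in its own span.

\begin{lemma}\label{lem:dehn}
Each $D_j$ extends linearly to cone functions. It is invariant under $\sim$ and under $f\mapsto f\otimes\one_\R$, and $D_j(f_{P,t})=D_j(P;t)$.
\end{lemma}

\begin{proof}
Any finite family of cones can be cut into the cells of one arrangement. So it suffices to prove additivity when a hyperplane $E$ cuts $C$ in two. A codimension two face of $C$ that is not contained in $E$ keeps its angle, and its parts add up by induction on $j$. A codimension two face of the two halves that lies in $E$ carries two angles. Their sum is $\omega_C(G)$ if it is a face $G$ of $C$, and otherwise it is $1/2$, which is zero in $\R/\Q$.

The invariance statements are clear. The faces of $\fcone(tP,x)$ correspond to the faces of $tP$ that contain $x$, and summing over $x$ gives~\eqref{eq:lattice-dehn}.
\end{proof}

\subsection{Homology of orthogonal groups}

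Let $\K\subset\R$ be the field of totally real algebraic numbers. A sum of squares in $\K$ is a square in $\K$, so every subspace of $\K^n$ has an orthonormal basis. Write $O_n:=O(n,\K)$, regarded as a discrete group, and let $\Q^{\det}$ be the module on which it acts by the determinant.

\begin{theorem}[Borel--Yang {\cite[Theorem~2.1]{by}}]\label{thm:by}
Let $\mathbf G$ be a simply connected, absolutely almost simple group over a number field $F$. Then restriction is an isomorphism from the continuous cohomology $H^*_{\mathrm{ct}}(\mathbf G(F\otimes_\Q\R);\R)$ to $H^*(\mathbf G(F);\R)$.
\end{theorem}

We need only the anisotropic case, for which see also Borel and Wallach~\cite[Chapter~XIII]{bw}.

\begin{lemma}\label{lem:vanish}
If $n\ge1$ and $n\ne2$, then $H_i(O_n;\Q^{\det})=0$ for all $i$.
\end{lemma}

\begin{proof}
For odd $n$, the central element $-I$ acts by $-1$, so the homology vanishes. Let $n\ge4$ be even. For a totally real number field $F$, the group $\mathrm{Spin}(n,F\otimes\R)$ is compact. By Theorem~\ref{thm:by}, $\mathrm{Spin}(n,F)$ has the rational homology of a point. (For $n=4$, apply the theorem to the two factors $\mathrm{Spin}(3)$.) The same holds for the union $\mathrm{Spin}(n,\K)$.

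This group maps onto $SO(n,\K)$ with kernel $\{\pm1\}$, because every rotation is a product of reflections in unit vectors of $\K^n$. So $H_*(SO(n,\K);\Q^{\det})$ is $\Q$, in degree zero, and a reflection acts on it by $-1$.
\end{proof}

\section{Dissections of rational cones}\label{sec:cones}

A \textbf{$\K$-cone} is a cone generated by vectors with coordinates in $\K$. Let $\mathrm{St}_n$ be the space of cone functions on $\R^n$ spanned by $\K$-cones, modulo the $\K$-cones that contain a line. Let $\Scal_n:=(\mathrm{St}_n)_{O_n}$ be its coinvariants. For $n=2j$, the invariant $D_j$ vanishes on cones that contain a line, and its last tensor factor is $1$. It therefore defines a map $\Scal_{2j}\to(\R/\Q)^{\otimes j}$.

\begin{proposition}\label{prop:reduced}
For odd $n$ we have $\Scal_n=0$. For $n=2j\ge2$, the map $D_j$ is injective on $\Scal_n$.
\end{proposition}

\begin{proof}
\emph{Step 1: cones as cycles.} For a nonzero subspace $V\subset\K^n$, let $T(V)$ be the complex whose degree $p$ part has a $\Q$-basis of flags
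\[
0=W_0\subsetneq W_1\subsetneq\dots\subsetneq W_p=V.
\]
The boundary is the sum over $0<i<p$ of $(-1)^i$ times the deletion of $W_i$. The orthogonal group acts on $T(V)$ by its action on flags multiplied by the determinant. Write $T:=T(\K^n)$. By the Solomon--Tits theorem (see~\cite{quillen}), $T$ has homology only in degree $n$. This homology is spanned by the apartment cycles, which are the signed sums of the $n!$ flags made from a basis.

For a $\K$-cone $C$, put
\[
s(C):=\sum_{C=F_0\supset\dots\supset F_n=\{0\}}\det\big(N_{F_0}(F_1),\dots,N_{F_{n-1}}(F_n)\big)\,[\lin F_n\subset\dots\subset\lin F_0].
\]
The coefficients are iterated jumps of $\one_C$, so $s$ is linear. It is equivariant, it kills cones that contain a line, and it takes simplicial cones to apartment cycles, up to sign. So $s$ maps $\mathrm{St}_n$ onto $H_n(T)$.

This map is also injective. Replacing a generator of a simplicial cone by its negative changes the sign of its class in $\mathrm{St}_n$. So every class is represented by a combination $f$ of simplicial cones whose generators all lie in one open half-space. If $f\ne0$, it has a nonzero jump across some hyperplane. That jump is again supported in the half-space, so we may repeat the argument. After $n$ steps we reach a nonzero coefficient of $s(f)$. Hence $\mathrm{St}_n\cong H_n(T)$, as is well known over $\R$~\cite{dupont}.

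For odd $n$, the element $-I$ acts on $T$ by $-1$, and so $\Scal_n=0$.

\emph{Step 2: the plane.} Send $\rho\in SO(2,\K)$ to the class of the sector swept from $e_1$ to $\rho e_1$. This defines a surjective homomorphism $SO(2,\K)\otimes\Q\to\Scal_2$. Its composition with $D_1$ takes a rotation to its normalized angle in $\R/\Q$, and is injective. So $D_1$ is injective on $\Scal_2$.

\emph{Step 3: reduction to planes.} Let $n=2j$. Let $T'\subset T$ be the subcomplex spanned by the flags that miss at least one of the dimensions $2,4,\dots,n-2$. In such a flag, some step $n_i=\dim W_i-\dim W_{i-1}$ differs from $2$. The group $O_n$ is transitive on the flags with given steps, with stabilizer $O_{n_1}\times\dots\times O_{n_p}$. So each term of $T'$ is a sum of modules induced from the character $\det$ of such stabilizers. By Shapiro's lemma, the K\"unneth formula and Lemma~\ref{lem:vanish}, each term of $T'$ has zero $O_n$-homology. Thus $T\to T/T'$ induces an isomorphism on the homology of $O_n$ with coefficients in these complexes~\cite[Chapter~VII]{brown}.

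We have
\[
T/T'\cong\bigoplus T(E_1)\otimes\dots\otimes T(E_j),
\]
summed over the ordered orthogonal decompositions of $\K^n$ into planes $E_1,\dots,E_j$. Both $T$ and $T/T'$ therefore have homology only in degree $n$. In that degree, the isomorphism just obtained reads
\[
\Scal_n=H_n(T)_{O_n}\ \cong\ H_n(T/T')_{O_n}=\Scal_2^{\otimes j}.
\]

To compute this map, group the chains in $s(C)$ according to their members $G_i=F_{2i}$. Each determinant factors into $j$ planar determinants. The two choices of $F_{2i-1}$ give the cycle of the planar wedge formed by $G_{i-1}$ along $G_i$. So the class of $C$ goes to the sum, over the chains $(G_i)$, of the tensor products of these wedges. Taking angles gives $D_j(C)$, up to the order of the factors. By Step~2, $D_j$ is injective.
\end{proof}

\begin{theorem}\label{thm:cones}
Let $f$ be a rational cone function on $\R^d$ with $D_j(f)=0$ for all $j\ge1$. Then $\omega(f)$ is rational and $f\sim\omega(f)$. The equivalence can be realized with $\K$-cones and elements of $O_d$.
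\end{theorem}

\begin{proof}
We show by induction on $r\le d$ that $f\sim\one_{\R^r}\otimes f'$, for some rational combination $f'$ of $\K$-cones in $\R^{d-r}$. The case $r=0$ is trivial.

Suppose the claim holds for some $r<d$. If $d-r=2j$, then $D_j(f')=D_j(f)=0$. So, whatever the parity of $d-r$, Proposition~\ref{prop:reduced} shows that $f'$ vanishes in $\Scal_{d-r}$. That is, $f'$ is equivalent to a combination of $\K$-cones that contain lines. Rotating each of these lines to the first coordinate axis proves the claim for $r+1$.

For $r=d$ we find that $f$ is equivalent to a rational constant, which must be $\omega(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Part (a) is Theorem~\ref{thm:cones} applied to $f_{P,t}$, using Lemma~\ref{lem:dehn}. Part (b) follows from (a), since $D_j$ vanishes on constants for $j\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessity}, parts \textup{(a)} and \textup{(b)}]
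For (b), apply (H) to the function $f_{P,t}-\vol(P)t^d$. For (a), we must show that a concrete $P$ has vanishing lattice Dehn invariants. There is nothing to prove if $d=1$.

Let $P$ be rational and $d=2$ or $3$. For faces $G$ of codimension two, the numbers $A_G(t)$ are rational. Hence
\[
D_1(P;t)=\Big(\sum_GA_G(t)\,\omega_P(G)\Big)\otimes1 .
\]
The sum in parentheses is congruent to $A_P(t)$ modulo $\Q$. For $d=2$ this is immediate. For $d=3$ it follows from Girard's formula, by which the solid angle at a vertex is congruent to half the sum of the $\omega_P(G)$ over the edges at that vertex. Since $A_P(t)=\vol(P)t^d$ is rational, $D_1(P;t)=0$.

Let $P$ be an integer polytope with $d=4$, and let $\vol^*$ denote volume relative to the lattice. For a two-dimensional face $G$, Pick's theorem gives $A_G(t)=\vol^*(G)t^2$. So $D_1(P;t)=\big(\sum_G\vol^*(G)\omega_P(G)\big)\otimes t^2$. The sum in parentheses is congruent modulo $\Q$ to the coefficient of $t^2$ in $A_P(t)$, which is zero. Finally $D_2(P;t)=0$, because the normalized angles of each polygon $G$ have a rational sum.
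\end{proof}

\section{Proof of Theorem~\ref{thm:necessity}(c)}\label{sec:converse}

We will realize an arbitrary rational cone function as a coefficient of $f_{X,t}$, for a suitable combination $X$ of integer polytopes. We begin with a simplex taken from~\cite{gp}.

\begin{example}\label{ex:orthoscheme}
Let $Z:=\conv\{0,(2,2,-1),(3,0,-3),(5,-1,-1)\}$. This is one of the six congruent simplices that dissect a cube of side $3$, so its volume is $9/2$ and its normalized dihedral angles are rational.

Its four vertices have total solid angle $1/6$. The points $(1,0,-1)$, $(2,0,-2)$, $(3,1,-1)$ and $(4,0,-1)$ lie on edges with a right dihedral angle. The remaining integer points, namely $(2,0,-1)$, $(2,1,-1)$, $(3,0,-1)$ and $(3,0,-2)$, are interior. So $A_Z(1)=31/6$. Since $A_Z(t)$ is an odd polynomial~\cite{macdonald}, Theorem~\ref{thm:criterion}(a) gives $f_{Z,t}\sim\frac92t^3+\frac23t$. The combination $Y:=2[Z]-\frac14[2Z]$ therefore satisfies
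\[
f_{Y,t}\sim t .
\]
\end{example}

For a rational cone function $f$, in any dimension, write $[f]:=(D_0(f),D_1(f),\dots)$, and put $[C]:=[\one_C]$. By Theorem~\ref{thm:cones}, $[f]=0$ if and only if $f\sim0$.

Let $\Pcal_m$ be the $\Q$-span of the $[C]$, where $C$ is a rational cone defined by at most $2m$ linearly independent inequalities. By triangulation, every $[f]$ lies in some $\Pcal_m$. If $C$ is defined by $2m+1$ independent inequalities, then $[C]\in\Pcal_m$ as well. Indeed, write $\one_C=h_1\cdots h_{2m+1}$ as a product of indicator functions of half-spaces. Expanding $\one_{-C}=\prod_i(1-h_i)$ shows that $2[C]=[C]+[-C]\in\Pcal_m$.

We call $z$ \textbf{$m$-realizable} if there are $q\ge1$ and a rational combination $X$ of integer polytopes in $\R^{q+2m}$ such that
\[
[f_{X,t}]=t^qz\qquad\text{for all }t.
\]
We have $f_{X\times X',t}=f_{X,t}\otimes f_{X',t}$ and $f_{[0,1],t}=t$. So $q$ can be increased at will, and the $m$-realizable elements form a vector space.

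For an integer polytope $S\subset\R^{q+2m}$,
\begin{equation}\label{eq:faces}
[f_{S,t}]=\sum_{F}\#\big(\Z^{q+2m}\cap\mathrm{relint}(tF)\big)\,[\fcone(S,F)]
\end{equation}
is a polynomial in $t$, by Ehrhart's theorem. Its coefficient of $t^q$ is $m$-realizable, because a linear combination of the dilates $S,2S,3S,\dots$ isolates it.

\begin{proposition}\label{prop:realize}
Every element of $\Pcal_m$ is $m$-realizable.
\end{proposition}

\begin{proof}
We use induction on $m$. For $m=0$, the unit interval suffices. Let $m\ge1$. Every element of $\Pcal_{m-1}$ is $m$-realizable: multiply a combination that $(m-1)$-realizes it by the combination $Y$ of Example~\ref{ex:orthoscheme}.

It remains to treat a rational cone $C\subset\R^d$ defined by exactly $2m$ independent inequalities. Let $U$ be the largest subspace contained in $C$. After multiplying $C$ by lines, we may assume that $q:=\dim U>2m$. Choose an integer simplex $S$ with a $q$-dimensional face $G$ such that $\fcone(S,G)=C$.

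Let $g$ be a rational matrix in $\Gamma:=SO(U)\times SO(U^\perp)$, and apply~\eqref{eq:faces} to a dilate of $gS$ with integer vertices. Faces of dimension less than $q$ do not contribute to the coefficient of $t^q$. Faces of larger dimension contribute elements of $\Pcal_{m-1}$. It follows that
\[
z_g:=\sum_{\dim F=q}\frac{\vol(F)}{\det\big(\Z^d\cap g\,\lin(F)\big)}\,[\fcone(S,F)]
\]
is $m$-realizable. The coefficients here are relative volumes, so they are rational, and the term with $F=G$ equals $\vol^*(G)[C]$.

We now make the other terms small. The only $\Gamma$-invariant subspaces are $0$, $U$, $U^\perp$ and $\R^d$. For $F\ne G$, the space $\lin(F)$ is none of these, since $q\ne2m$ and distinct $q$-faces of a simplex are not parallel. As $\Gamma$ is connected, for each subspace $U'$ the set $\{g\in\Gamma:g\,\lin(F)=U'\}$ is closed and nowhere dense. For any $B$, only finitely many rational $q$-dimensional subspaces $U'$ have $\det(\Z^d\cap U')\le B$. Rational matrices are dense in $\Gamma$, by the Cayley transform. So we can choose $g$ for which all the determinants with $F\ne G$ exceed $B$.

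Thus $\vol^*(G)[C]$ is a limit of elements $z_g$ in the finite-dimensional rational vector space spanned by the $[\fcone(S,F)]$. A subspace of such a space is closed in it. Hence $[C]$ is $m$-realizable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessity}\textup{(c)}]
Let $f$ be a rational cone function with $\omega(f)=0$, and choose $m\ge1$ with $[f]\in\Pcal_m$. By Proposition~\ref{prop:realize}, there are a positive integer $M$ and an integer combination $X$ of integer polytopes in $\R^d$, $d=q+2m$, with $[f_{X,t}]=Mt^q[f]$. Then $A_X(t)=0$ for all $t$, so $\vol(X)=0$.

Replace each negative term $-[S]$ of $X$ by the complement of $S$ in a surrounding integer box. This complement can be triangulated with integer vertices, and for a box $f_{\mathrm{box},t}$ is the constant $\vol(\mathrm{box})t^d$. Now translate all the terms apart by integer vectors. We obtain an integer polyhedral set $R$ with
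\[
[f_{R,t}-\vol(R)t^d]=Mt^q[f].
\]
Since $\omega(f)=0$, the set $R$ is concrete. By assumption it tiles locally. So $[f]=0$, and $f\sim0$.
\end{proof}

\begin{remark}\label{rem:four}
Let $C_1,\dots,C_4$ be rational wedges, each cut out by two inequalities, whose solid angles $\omega_1,\dots,\omega_4$ are linearly independent in $\R/\Q$. For $f=\one_{C_1\times C_2}-\one_{C_3\times C_4}$ we have
\[
D_2(f)=(\omega_1\otimes\omega_2+\omega_2\otimes\omega_1-\omega_3\otimes\omega_4-\omega_4\otimes\omega_3)\otimes1\ne0.
\]
So (H) implies $\omega_1\omega_2\ne\omega_3\omega_4$. The numbers $2\pi i\omega_j$ are logarithms of algebraic numbers, and this inequality is a case of the four exponentials conjecture.
\end{remark}

\section{Generic lattices}\label{sec:generic}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
The solid angle sum with respect to $Q$ is
\[
A^Q_P(t)=\det(Q)^{1/2}\int_{\R^d}f_{P,t}(y)\,e^{-\pi y^{\sf T}Qy}\,dy,
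\]
and $f_{-P,t}(y)=f_{P,t}(-y)$. The Gaussian is even, so (a) implies that $P$ is $Q$-concrete for every $Q$. In particular, (a) implies (b).

The function $Q\mapsto A_P^Q(t)$ is real analytic on the connected set of positive definite matrices. So (b) also implies that $P$ is $Q$-concrete for every $Q$. Taking $Q=g^{\sf T}g$ gives (c).

Assume (c). For $d=1$, (a) is immediate, so let $d\ge2$. Fix $t$, and let $a\in\Z^d$ lie on none of the hyperplanes that bound the cones in $f_{P,t}$. Choose a nonzero $b\in\Z^d$ orthogonal to $a$. For every integer $s$, the matrix $g_s:=(I+s\,ab^{\sf T})^{-1}$ is unimodular. Therefore
\[
\vol(P)t^d=A_{g_sP}(t)=\int_{\R^d}f_{P,t}\big(y+s\ip by a\big)\,e^{-\pi\|y\|^2}\,dy .
\]
As $s\to\infty$, dominated convergence shows that the integral tends to $\frac12\big(f_{P,t}(a)+f_{P,t}(-a)\big)$. Every chamber of the arrangement contains such a vector $a$, so (a) holds.

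Now let $P$ be an integer polytope. If (d) holds, then $\hat\one_P+\hat\one_{-P}$ vanishes on $\Z^d\setminus\{0\}$. The same is then true for $tP$. So the integer translates of $tP$ and $-tP$ cover almost every point $2\vol(P)t^d$ times, and looking at points near the origin gives (a).

Conversely, assume (a), and let $N=(n_1,\dots,n_k)$ be a frame for which $P$ has an $N$-chain. Take the jumps of $f_{P,t}$ successively in the directions $n_1,\dots,n_k$, and evaluate at a generic point $y$ of the rational subspace $N^\perp$. The result is
\[
\sum_{N\text{-chains}}\epsilon_1\cdots\epsilon_k\,\#\{x\in\Z^d\cap tF_k:\ y\in\fcone(tF_k,x)\}.
\]
Each count lies between the numbers of integer points in $tF_k$ and in its relative interior. So the sum equals
\[
\frac{H_N(P)}{\det(\Z^d\cap N^\perp)}\,t^{d-k}+O(t^{d-k-1}).
\]
The same computation applies to $-P$. By (a), the function $f_{P,t}+f_{-P,t}$ has no jumps. Hence $H_N(P)+H_N(-P)=0$ for all $N$, and Lemma~\ref{lem:hadwiger} gives (d).

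Finally, there are countably many integer polytopes, and each one that fails (d) is $Q$-concrete only for $Q$ in a null set.
\end{proof}

\section{Proof of Theorem~\ref{thm:gp}}\label{sec:gp}

\subsection{An obstruction to multi-tiling}

A real function $\phi$ on orthonormal pairs $(n,m)$ is \textbf{odd} if it changes sign when either vector does. For such a function, define
\[
\phi(P):=\sum_{G\subset F}\vol(G)\,\phi\big(N_P(F),N_F(G)\big),
\]
summed over the facets $F$ of $P$ and the facets $G$ of $F$. Equivalently, $\phi(P)=\sum H_{(n,m)}(P)\phi(n,m)$, summed over pairs up to signs. So $\phi(P)$ depends linearly on $\one_P$, and it vanishes on parallelepipeds. It is invariant under translations, but in general not under rotations.

\begin{lemma}\label{lem:obstruction}
Let $(P_i)$ be a multi-tiling of $\R^d$ by congruent copies of a polytope, and let $\phi$ be odd and bounded. Then $\inf_i\phi(P_i)\le0$.
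\end{lemma}

\begin{proof}
Let $k$ be the multiplicity and $K:=[-R,R]^d$. Then $\sum_i\phi(P_i\cap K)=k\phi(K)=0$, where intersections of lower dimension are omitted. By comparing volumes, $O(R^{d-1})$ tiles meet the boundary of $K$, and at least $cR^d$ tiles lie inside $K$, for some $c>0$ and all large $R$. Each boundary piece has a bounded number of faces and bounded diameter, so it contributes $O(1)$. If the infimum were positive, the sum would be positive for large $R$.
\end{proof}

In $\R^3$, the function $\phi(P)$ is additive under Minkowski sums. To see this, let $P^n$ be the face of $P$ on which $\ip n\cdot$ is maximal. Then
\[
H_{(n,m)}(P)=\sum_{\epsilon_1,\epsilon_2=\pm1}\epsilon_1\epsilon_2\,\mathrm{length}\big((P^{\epsilon_1n})^{\epsilon_2m}\big),
\]
because the two terms with a given $\epsilon_1$ cancel when $P^{\epsilon_1n}$ is not a facet. Each length is Minkowski additive.

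For an integer polytope in $\R^3$ we have $A_P(t)=\vol(P)t^3+\delta(P)t$. The defect $\delta$ and the classical Dehn invariant are also Minkowski additive~\cite[Lemmas~3.1 and~3.2]{gp}.

\subsection{A prime and seventy reflections}

Let $\Delta:=\{1\ge x_1\ge x_2\ge x_3\ge0\}$. Its images under the six permutations of the coordinates dissect the unit cube, and its normalized dihedral angles are rational. It has twelve pairs $G\subset F$ of an edge and a facet. Denote their normals by $(n_f,m_f)$ and their edge lengths by $\ell_f$, for $1\le f\le12$. Then
\[
\ell_f\ge1,\qquad\sum_f\ell_f=2(3+2\sqrt2+\sqrt3)<16.
\]

Let $p$ be a large prime. Choose a valuation ring $\Ocal$ of $\R$ whose maximal ideal contains $p$, let $\kappa\supset\mathbb F_p$ be its residue field, and denote reduction by a bar. A given nonzero real algebraic number is a unit of $\Ocal$ for all but finitely many $p$. So, for large $p$, all $n_f$ and $m_f$ lie in $\Ocal^3$, and those that are not parallel stay so after reduction.

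On the smooth conic $x_1^2+x_2^2+x_3^2=0$, over an algebraic closure of $\kappa$, consider the rational functions
\[
\rho_f(b):=\frac{\ip b{\bar n_f}}{\ip b{\bar m_f}} .
\]
Since $\bar n_f$ and $\bar m_f$ are orthonormal, the lines $\bar n_f^\perp$ and $\bar m_f^\perp$ meet the conic in four distinct points. Thus $\rho_f$ has degree two, and its zeros and poles determine these two lines. No two facets of $\Delta$ are parallel, and no two edges of a facet are parallel. Hence $\rho_f\ne\pm\rho_1$ for $f\ne1$.

The conic has $p+1$ points over $\mathbb F_p$. Among them we choose $b_1,\dots,b_{70}$ so that all the values $\rho_f(b_j)$ are finite and nonzero, and
\begin{equation}\label{eq:separate}
\rho_f(b_j)\ne\pm\rho_1(b_i)\qquad\text{unless }(f,j)=(1,i).
\end{equation}
This is possible for large $p$: choosing the points one at a time, we exclude at each step a number of points that is bounded independently of $p$.

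Lift $b_i$ to a vector $u_i\in\Z^3$. Then $\nu_i:=\|u_i\|^2$ is a positive multiple of $p$. Let
\[
g_i:=I-\frac2{\nu_i}u_iu_i^{\sf T}
\]
be the reflection in $u_i^\perp$. The matrix $\nu_ig_i$ has integer entries.

\subsection{The polytope}

Put $\Delta_i:=\nu_ig_i\Delta$. Together with five congruent integer simplices, it dissects the integer cube $\nu_ig_i[0,1]^3$. Let $\Delta_i'$ be the Minkowski sum of those five simplices. The cube is concrete and is killed by every odd function $\psi$. So
\[
\delta(\Delta_i')=-\delta(\Delta_i),\qquad\psi(\Delta_i')=-\psi(\Delta_i).
\]
Both $\Delta_i$ and $\Delta_i'$ have Dehn invariant zero. By Theorem~\ref{thm:criterion}(a), $\delta(\Delta_i)$ is rational.

Split the indices into the $35$ pairs $\{1,2\},\{3,4\},\dots$. For each pair $\{i,j\}$ choose rational numbers $c_i,c_j$ with
\[
c_i\delta(\Delta_i)+c_j\delta(\Delta_j)=0,\qquad\max\big(|c_i|\nu_i,\,|c_j|\nu_j\big)=1.
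\]
Multiply all the $c_i$ by a positive integer $W$ to make them integers, so that each of these maxima becomes $W$. Define the Minkowski sum
\[
P:=\sum_{c_i>0}c_i\Delta_i+\sum_{c_i<0}|c_i|\Delta_i'.
\]
This is a convex integer polytope with $\delta(P)=0$ and Dehn invariant zero. For every odd $\psi$,
\begin{equation}\label{eq:psi}
\psi(P)=\sum_ic_i\,\psi(\Delta_i).
\end{equation}

The polytope $P$ is concrete, so it tiles locally by Theorem~\ref{thm:necessity}(a). By Sydler's theorem~\cite{sydler}, it is scissors congruent to a cube. For $d\ge3$, the prism
\[
\widetilde P:=P\times[0,1]^{d-3}
\]
inherits these three properties. Indeed $f_{\widetilde P,t}=f_{P,t}\otimes t^{d-3}$, and every box is scissors congruent to a cube.

\subsection{The prism does not multi-tile}

Suppose that congruent copies of $\widetilde P$ multi-tile $\R^d$. There are countably many tiles $g\widetilde P+y$, with $g\in O(d)$. So we can choose $\xi\in\R^d$ that is not orthogonal to any of the corresponding subspaces $g(\R^3\times0)$.

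Define $\sigma\colon\kappa\to\{0,\pm1\}$ by $\sigma(\pm\rho_1(b_i))=\pm\sign(c_i)$, and $\sigma=0$ elsewhere. This is well defined by~\eqref{eq:separate}. Put
\[
\phi(n,m):=\sigma\Big(\,\overline{\ip\xi n/\ip\xi m}\,\Big)
\]
when the quotient is defined and lies in $\Ocal$, and $\phi(n,m):=0$ otherwise. The function $\phi$ is odd, and $|\phi|\le1$. We claim that it is at least $W$ on every tile.

Fix a tile $g\widetilde P+y$. The pairs of normals of $\widetilde P$ that involve a coordinate vector $\pm e_j$ with $j>3$ cancel, by the symmetry $x_j\mapsto1-x_j$. Therefore
\[
\phi(g\widetilde P+y)=\psi(P),\qquad\text{where }\psi(n,m):=\phi(gn,gm)\text{ for }n,m\in\R^3.
\]
Let $\eta\ne0$ be the projection of $g^{\sf T}\xi$ to $\R^3$, rescaled so that $\eta\in\Ocal^3$ and $\bar\eta\ne0$. Then $\psi$ is given by the formula that defines $\phi$, with $\eta$ in place of $\xi$.

Call the index $i$ \textbf{good} if $\ip{\bar\eta}{b_i}\ne0$. A line meets the conic in at most two points, so at most two indices are not good. For a good index, the vector
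\[
\nu_ig_i\eta=\nu_i\eta-2\ip{u_i}{\eta}u_i
\]
reduces to a nonzero multiple of $b_i$. The pairs of normals of $\Delta_i$ are $(g_in_f,g_im_f)$, with edge lengths $\nu_i\ell_f$. Since $g_i$ is symmetric, the quotient
\[
\frac{\ip\eta{g_in_f}}{\ip\eta{g_im_f}}=\frac{\ip{\nu_ig_i\eta}{n_f}}{\ip{\nu_ig_i\eta}{m_f}}
\]
reduces to $\rho_f(b_i)$. By~\eqref{eq:separate}, only $f=1$ contributes to $\psi(\Delta_i)$. Thus
\[
c_i\psi(\Delta_i)=|c_i|\nu_i\ell_1\ge|c_i|\nu_i\qquad\text{for good }i.
\]
For any index we have $|c_i\psi(\Delta_i)|\le16|c_i|\nu_i\le16W$.

At least $33$ of the $35$ pairs consist of good indices, and each such pair contributes at least $W$ to~\eqref{eq:psi}. The other good indices contribute nonnegative amounts. Hence
\[
\phi(g\widetilde P+y)=\psi(P)\ge33W-2\cdot16W=W.
\]
This contradicts Lemma~\ref{lem:obstruction}, and proves Theorem~\ref{thm:gp}.\qed

\section{Further remarks}\label{sec:remarks}

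Machado and Robins~\cite{mr} also asked whether the values $A_P(t)$, for all real $t>0$, determine a rational polytope up to the action of $\mathsf B_d$. For $d\ge2$ they do not.

\begin{example}
Consider the hexagon $\conv\{\pm e_1,\pm e_2,\pm(e_1+e_2)\}$ and the pentagon $\conv\{\pm e_1,\pm e_2,e_2\pm e_1\}$. The coordinate axes cut each of them into two images of $[0,1]^2$ and two images of $\conv\{0,e_1,e_2\}$ under $\mathsf B_2$. So their solid angle sums agree for all real $t>0$. Multiplying both by a cube gives examples in every dimension $d\ge2$.
\end{example}

The polyhedral sets built in Section~\ref{sec:converse} are not convex, which leaves some room for an unconditional result.

\medskip
\noindent\textbf{Question.} Suppose that every concrete convex integer polytope tiles locally. Does (H) follow?

\medskip
Local tiling is decidable. By Theorem~\ref{thm:gp}, multi-tiling by congruent copies has obstructions that neither the classical nor the lattice Dehn invariants detect.

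\medskip
\noindent\textbf{Question.} Is it decidable whether congruent copies of a given integer polytope multi-tile $\R^3$? Are the obstructions of Lemma~\ref{lem:obstruction} the only ones?

\begin{thebibliography}{99}

\bibitem{blw} J. Block and S. Weinberger, Aperiodic tilings, positive scalar curvature, and amenability of spaces, \emph{J. Amer. Math. Soc.} 5 (1992), 907--918.

\bibitem{bw} A. Borel and N. Wallach, \emph{Continuous Cohomology, Discrete Subgroups, and Representations of Reductive Groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem{by} A. Borel and J. Yang, The rank conjecture for number fields, \emph{Math. Res. Lett.} 1 (1994), 689--699.

\bibitem{bcrt} L. Brandolini, L. Colzani, S. Robins and G. Travaglini, Pick's theorem and convergence of multiple Fourier series, \emph{Amer. Math. Monthly} 128 (2021), 41--49.

\bibitem{brown} K. S. Brown, \emph{Cohomology of Groups}, Springer, 1982.

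\bibitem{cz} J. A. Campbell and I. Zakharevich, Hilbert's third problem and a conjecture of Goncharov, arXiv:1910.07112.

\bibitem{crs} J. H. Conway, C. Radin and L. Sadun, On angles whose squared trigonometric functions are rational, \emph{Discrete Comput. Geom.} 22 (1999), 321--332.

\bibitem{debrunner} H. E. Debrunner, \"Uber Zerlegungsgleichheit von Pflasterpolyedern mit W\"urfeln, \emph{Arch. Math.} 35 (1980), 583--587.

\bibitem{dlr} R. Diaz, Q.-N. Le and S. Robins, Fourier transforms of polytopes, solid angle sums, and discrete volume, arXiv:1602.08593.

\bibitem{dupont} J. L. Dupont, \emph{Scissors Congruences, Group Homology and Characteristic Classes}, World Scientific, 2001.

\bibitem{gp} A. Garber and I. Pak, Concrete polytopes may not tile the space, \emph{Mathematika} 66 (2020), 920--926; arXiv:2003.04667.

\bibitem{goncharov} A. B. Goncharov, Volumes of hyperbolic manifolds and mixed Tate motives, \emph{J. Amer. Math. Soc.} 12 (1999), 569--618.

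\bibitem{grs} N. Gravin, S. Robins and D. Shiryaev, Translational tilings by a polytope, with multiplicity, \emph{Combinatorica} 32 (2012), 629--649.

\bibitem{hadwiger} H. Hadwiger, \emph{Vorlesungen \"uber Inhalt, Oberfl\"ache und Isoperimetrie}, Springer, 1957.

\bibitem{lm} J. C. Lagarias and D. Moews, Polytopes that fill $\R^n$ and scissors congruence, \emph{Discrete Comput. Geom.} 13 (1995), 573--583.

\bibitem{ll} N. Lev and B. Liu, Multi-tiling and equidecomposability of polytopes by lattice translates, \emph{Bull. Lond. Math. Soc.} 51 (2019), 1079--1098.

\bibitem{macdonald} I. G. Macdonald, Polynomials associated with finite cell-complexes, \emph{J. London Math. Soc.} (2) 4 (1971), 181--192.

\bibitem{mr} F. C. Machado and S. Robins, Coefficients of the solid angle and Ehrhart quasi-polynomials, arXiv preprint, 2019, revised 2022.

\bibitem{monsky} P. Monsky, On dividing a square into triangles, \emph{Amer. Math. Monthly} 77 (1970), 161--164.

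\bibitem{quillen} D. Quillen, Finite generation of the groups $K_i$ of rings of algebraic integers, in \emph{Algebraic K-theory I}, Lecture Notes in Math. 341, Springer, 1973, 179--198.

\bibitem{sydler} J.-P. Sydler, Conditions n\'ecessaires et suffisantes pour l'\'equivalence des poly\`edres de l'espace euclidien \`a trois dimensions, \emph{Comment. Math. Helv.} 40 (1965), 43--80.

\end{thebibliography}

\end{document}
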